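\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4-1}
\usepackage{mathrsfs}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}
\title{Equation of state of two-dimensional exciton-polaritons beyond the Bogoliubov approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero-temperature equation of state of two-dimensional exciton-polaritons by proving matching upper and lower bounds on the many-body ground-state energy. The bounds hold in the thermodynamic limit, for any repulsive exciton potential of finite range and any photon mass up to the exciton mass. They assume neither a condensate nor weak scattering. The pressure at blueshift $\mu$ is $\mu^2/2g$, where $1/g$ consists of an inverse off-shell exciton $T$-matrix and two explicit logarithms. The relative error is $O(\mu/|E_{LP}|+m_{LP}g)$. This proves the Bogoliubov formula of Hu, Deng and Liu in its proper limit and extends it to finite range and finite photon mass, including the crossover to a vanishing interaction strength in the strictly dilute gas. It also shows that the enhancement predicted at red detuning cannot occur for repulsive excitons.
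\end{abstract}
\maketitle

In a semiconductor microcavity, excitons and photons hybridize into polaritons, which are light enough to condense and interact strongly enough to form a quantum fluid \cite{Deng2010,Carusotto2013}. Their nonlinearity is measured by the interaction strength $g_{PP}=\mu/n$, the ratio of the blueshift $\mu$ of the fluid to its density $n$ \cite{Estrecho2019}.

This quantity was long computed in the Born approximation \cite{Ciuti1998}. Hu, Deng and Liu \cite{Hu2020} went further by applying Bogoliubov theory to zero-range excitons at an infinite mass ratio $m_X/m_\ph$. With $\hbar=1$, their result is
\begin{equation}
g_{PP}=\frac{4\pi X_{LP}^4/m_X}{\ln\left[2/(e^{2\gamma}m_Xa_s^2\Delta)\right]}.\label{eq:HDL}
\end{equation}
Here $X_{LP}^2$ is the exciton fraction, $a_s$ the exciton scattering length, $\gamma$ Euler's constant, and $\Delta=|E_{LP}|$ the depth of the lower polariton (LP) below the exciton. Bleu \textit{et al.} \cite{Bleu2020} obtained the same form from the exact two-body $T$-matrix, and showed that a finite photon mass makes it vanish at exponentially small momenta. Later few-body calculations included the electrons and holes \cite{Li2021,Christensen2022} and related $g_{PP}$ to exciton scattering at negative energy \cite{Li2021}.

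The blueshift, however, is a many-body quantity. Its calculations rest on Gaussian or Hartree-Fock-Bogoliubov truncations \cite{Hu2020,ManyBody}, with no bound on what is discarded. For an ordinary two-dimensional (2D) Bose gas, Schick's law \cite{Schick1971} and its first corrections are theorems \cite{Lieb2001,Fournais2022}. These concern a single parabolic band at a density that is small on every microscopic scale. A polariton fluid has two branches, and it typically holds many particles within the length $(m_\ph\Delta)^{-1/2}$ on which they mix.

In this work we treat the many-body problem with controlled errors. We prove that the zero-temperature pressure is
\begin{equation}
P=\frac{\mu^2}{2g(\mu)}\left[1+O\!\left(\frac{\mu}{\Delta}+m_{LP}\,g(\mu)\right)\right],\label{eq:main}
\end{equation}
where $m_{LP}$ is the LP mass and
\begin{equation}
\frac{1}{g(\mu)}=\frac{1}{X_{LP}^4T_X}+\frac{m_{LP}}{4\pi}\left[\ln\frac{\Delta}{\mu}+\frac{1}{X_{LP}^2}\ln\frac{m_X}{m_\ph}\right].\label{eq:g}
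\end{equation}
The quantity $T_X$ is the zero-momentum $T$-matrix of two bare excitons at energy $2E_{LP}$. Since $m_{LP}g\le4\pi/\ln(\Delta/\mu)$, the error vanishes with $\mu/\Delta$, uniformly in the mass ratio and in the strength of the potential.

As in Ref.~\cite{Hu2020}, we consider structureless bosonic excitons of one polarization, in equilibrium. Within that model no approximation is made.

\textit{Model Hamiltonian.} Let $a_\kk$ and $c_\kk$ annihilate excitons and photons in a periodic square of area $\cS$, and let $\psi(\rr)$ be the exciton field. At detuning $\delta$ and light-matter coupling $\Omega>0$, one has $\Delta=\sqrt{\delta^2/4+\Omega^2}-\delta/2$. We measure one-particle energies from $E_{LP}=-\Delta$, so that
\begin{align}
\mathscr H&=\sum_\kk(a_\kk^\dagger,c_\kk^\dagger)\,h_\kk\binom{a_\kk}{c_\kk}+\mathscr V,\\
h_\kk&=\begin{pmatrix}D_Xk^2+\Delta&-\Omega\\-\Omega&D_\ph k^2+\Delta'\end{pmatrix},\\
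\mathscr V&=\frac12\iint v(\rr-\rr')\,\psi^\dagger(\rr)\psi^\dagger(\rr')\psi(\rr')\psi(\rr).
\end{align}
Here $D_\sigma=1/(2m_\sigma)$ for $\sigma=X,\ph$, and $\Delta'=\delta+\Delta=\Omega^2/\Delta$. The matrix $h_{\mathbf 0}$ annihilates $(\sqrt{p_X},\sqrt{p_\ph})$, where $p_X=X_{LP}^2=\Delta'/(\Delta+\Delta')$ and $p_\ph=1-p_X$. The LP mass is given by $m_{LP}^{-1}=p_X/m_X+p_\ph/m_\ph$.

The renormalized zero-range interaction is unsuitable for a ground-state calculation, because it binds clusters whose energy grows exponentially with particle number \cite{Hammer2004}. We instead take a radial potential $v\ge0$, nonzero on a set of positive area and zero for $r>R$. Hard cores are allowed. Its $T$-matrix is
\begin{equation}
T_X(\Delta)=\min_\omega\int_{\mathbb R^2}\left[\frac{|\nabla\omega|^2}{m_X}+2\Delta\omega^2+v(1-\omega)^2\right].\label{eq:TX}
\end{equation}
With $\mathscr N$ the total particle number, $P(\mu)$ denotes any limit point of $-\cS^{-1}\inf\operatorname{spec}(\mathscr H-\mu\mathscr N)$ as $\cS\to\infty$. The precise form of our result is as follows.

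\textbf{Theorem.} \textit{Fix $\delta/\Omega$ and $r_0>0$. There is an $\epsilon_0>0$ such that Eq.~(\ref{eq:main}) holds whenever $0<\mu\le\epsilon_0\Delta$, $0<m_\ph\le m_X$ and $m_X\Delta R^2\le r_0$. Both $\epsilon_0$ and the constant in the error depend only on $\delta/\Omega$ and $r_0$.}

Throughout, the constants implied by $O(\cdot)$ and $\lesssim$ have this same dependence.

\textit{Variational bounds.} Let $\tau_\lambda$ be the zero-momentum exciton $T$-matrix in the presence of the cavity, at an energy $2\lambda$ below the two-polariton threshold. Using a two-body amplitude at an energy of order $-\mu$ is a known prescription for 2D gases \cite{Lee2002}. We justify it for polaritons in three steps.

First, Appendix~\ref{app:two} shows that for $0<\lambda\le\Delta$,
\begin{equation}
\frac{1}{X_{LP}^4\tau_\lambda}=\frac{1+O(\lambda/\Delta)}{g(\lambda)}+O(m_\ph).\label{eq:two}
\end{equation}

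Second, we bound the energy of an arbitrary state from below by completing a square in $\mathscr V$, as in Ref.~\cite{Brietzke2020}. This calls for a reference amplitude for exciton pairs, which Bogoliubov theory takes from a condensate. We use an amplitude of fixed modulus whose phase is an operator: twice the local phase of the long-wavelength exciton field. That choice cancels the negative term $-\mu\mathscr N$ on the long-wavelength modes and leaves a gapped quadratic problem for the rest. No division into boxes is needed. Appendix~\ref{app:upper} gives
\begin{equation}
P\le\frac{\mu^2[1+O(\mu/\Delta)]}{2X_{LP}^4\tau_\mu}+O(m_\ph\mu^2).\label{eq:upper}
\end{equation}

Third, we use a Jastrow state \cite{Jastrow1955} with separate exciton-exciton, exciton-photon and photon-photon correlations, extending to the healing length. For $\lambda$ a fixed multiple of $\mu$, Appendix~\ref{app:lower} gives
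\begin{equation}
P\ge\frac{\mu^2[1-O(\mu/\Delta)]}{2X_{LP}^4\tau_\lambda}-O(m_\ph\mu^2).\label{eq:lower}
\end{equation}

Now $m_\ph\le m_{LP}\le m_\ph/p_\ph$, and so $1/g(\lambda)-1/g(\mu)=O(m_\ph)$. Inserting Eq.~(\ref{eq:two}) into Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) proves the theorem.

The density follows from convexity. Any limiting ground-state density $n$ lies between the difference quotients of $P$ over $[(1-\sqrt\epsilon)\mu,\mu]$ and $[\mu,(1+\sqrt\epsilon)\mu]$, where $\epsilon=\mu/\Delta+m_{LP}g$. For small $\mu/\Delta$ this gives
\begin{equation}
g_{PP}=\mu/n=g(\mu)\left[1+O(\sqrt\epsilon)\right].\label{eq:gPP}
\end{equation}
For $N_w$ quantum wells, the only change in Eq.~(\ref{eq:g}) is $T_X\to T_X/N_w$ (Appendix~\ref{app:wells}).

\textit{Validity of the Bogoliubov formula.} The dilute and light-photon limits do not commute. At fixed $m_\ph$, Eq.~(\ref{eq:gPP}) gives $g_{PP}\simeq4\pi/[m_{LP}\ln(\Delta/\mu)]\to0$ as $\mu\to0$. This is Schick's law with the LP mass, and it is the many-body counterpart of the two-body observation in Ref.~\cite{Bleu2020}.

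Now put $g_0=X_{LP}^4T_X$, and let $\mu$ and $m_\ph$ tend to zero together, with $m_{LP}g_0\ln(\Delta/\mu)/4\pi\to x$. Then
\begin{equation}
g_{PP}\to g_0/(1+x).
\end{equation}
Equation~(\ref{eq:HDL}) is the case $x=0$ with the additional condition $m_X\Delta R^2\ll1$; see Eq.~(\ref{eq:short}).

Real microcavities have $x\ll1$. For $\delta=0$, $m_\ph/m_X=10^{-4}$ and $\mu/\Delta=10^{-3}$, the two terms in the bracket of Eq.~(\ref{eq:g}) are about $7$ and $18$. Together they add about $0.005$ to the logarithm in Eq.~(\ref{eq:HDL}). The range of blueshifts covered by the theorem does not shrink with $m_\ph$. It therefore includes fluids in which $n/(m_\ph\Delta)$ is arbitrarily large.

The error of order $\mu/\Delta$ cannot be reduced. A uniform coherent state gives $P\ge\beta_0^2/(2\int v)$, where
\begin{equation}
\beta_0=\mu+\frac{\Delta\mu}{\Delta'-\mu}=\frac{\mu}{X_{LP}^2}\left[1+\frac{p_\ph\mu}{\Delta'-\mu}\right].\label{eq:beta0}
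\end{equation}
When a bounded $v$ is scaled to zero, $g/(X_{LP}^4\int v)\to1$, so a relative correction of this order remains. The other error term has the order of the nonlogarithmic correction in the one-component gas \cite{Fournais2022}. We have not determined the coefficients of these two corrections, nor evaluated the constants in the theorem.

\textit{Absence of anomalous enhancement.} Equation~(\ref{eq:HDL}) has a pole at large $\Delta$, which led Ref.~\cite{Hu2020} to predict a rise of $g_{PP}$ at red detuning for large $a_s$. Reference~\cite{Bleu2020} noted that the pole lies outside the range of the zero-range model. Our theorem does not need $m_X\Delta R^2$ to be small, so it decides the question for repulsive potentials.

For $\Delta_1>\Delta$, Eq.~(\ref{eq:TX}) implies
\begin{equation}
T_X(\Delta)\le T_X(\Delta_1)\le(\Delta_1/\Delta)\,T_X(\Delta).\label{eq:mono}
\end{equation}
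At fixed $\Omega$, write
\begin{equation}
g_0=\frac{\Omega^4\Delta}{(\Omega^2+\Delta^2)^2}\cdot\frac{T_X(\Delta)}{\Delta}.
\end{equation}
The second factor never increases with $\Delta$. The first strictly decreases for $\Delta>\Omega/\sqrt3$, that is, for $\delta<2\Omega/\sqrt3$. Throughout this range, \emph{$g_0$ strictly decreases as the photon is tuned to the red}, for every repulsive potential. A resonance therefore requires attraction or physics outside the bosonic model.

For hard disks of radius $a_s$, the minimizer in Eq.~(\ref{eq:TX}) is $K_0(\varkappa r)/K_0(\varkappa a_s)$ outside the disk, with $\varkappa=\sqrt{2m_X\Delta}$ and $K_j$ the modified Bessel functions. Hence (cf.\ Ref.~\cite{Lee2002})
\begin{equation}
g_0=\frac{2\pi X_{LP}^4}{m_X}\left[\varkappa a_s\frac{K_1(\varkappa a_s)}{K_0(\varkappa a_s)}+\frac{(\varkappa a_s)^2}{2}\right].
\end{equation}
This reduces to Eq.~(\ref{eq:HDL}) for $\varkappa a_s\ll1$ and has no pole.

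\textit{Conclusions.} We have proved an equation of state for the 2D exciton-photon gas that is uniform in the photon mass and in the strength of the repulsion. It identifies the blueshift per density with a two-body amplitude and bounds all higher-order correlations. It contains both the finite interaction strength of Refs.~\cite{Hu2020,Bleu2020} and Schick's law as limits. Attractive channels and the internal structure of the exciton remain outside its scope.

\appendix
\begin{widetext}

\section{Two-body amplitude}\label{app:two}

In the appendices $v$ is bounded, $\cS$ is large, and $\int_\kk=\cS^{-1}\sum_\kk$. How large $\cS$ must be does not depend on the strength of $v$.

Unbounded potentials then follow by taking $\min(v,j)$ with $j\to\infty$ at fixed $\cS$. Indeed, $T_X$ and the ground-state energy at each particle number converge, by monotone convergence of quadratic forms. Only finitely many particle numbers compete, because Eq.~(\ref{eq:upper}) for $j=1$ also holds at a slightly larger $\mu$.

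\subsection{The pair propagator}

Define the two-particle operator $\cD_\lambda=h\otimes1+1\otimes h+2\lambda$, and let $v$ act in the $XX$ channel. The off-diagonal entries of $h$ are negative. By the Trotter formula, $\cD_\lambda^{-1}$ and $(\cD_\lambda+v)^{-1}$ therefore have nonnegative kernels in position space.

Since $D_X\le D_\ph$, both eigenvalues of $h_\kk$ obey
\begin{equation}
E\ge\frac{\det h_\kk}{\operatorname{tr}h_\kk}\ge\frac{\Delta D_\ph k^2}{2D_\ph k^2+\Delta+\Delta'}\ge c_0\min(D_\ph k^2,\Delta),\qquad c_0=\frac{\Delta}{3\Delta+\Delta'}.\label{eq:gap}
\end{equation}
Let $G$ be a two-particle wave function, and let $\|G\|$ be its operator norm as an integral kernel. Then
\begin{equation}
\lambda\langle G|\cD_\lambda^{-2}|G\rangle\lesssim\frac{\lambda}{\Delta}\langle G|\cD_\lambda^{-1}|G\rangle+m_\ph\cS\|G\|^2.\label{eq:key}
\end{equation}
To see this, expand in eigenstates $\alpha,\alpha'$ of $h$, and let $\kk$ be the momentum of $\alpha$. Terms with $D_\ph k^2\ge\Delta$ have $\cD_\lambda\ge c_0\Delta$ and give the first contribution. For the others use $\cD_\lambda\ge c_0D_\ph k^2+2\lambda$, together with $\sum_{\alpha'}|G_{\alpha\alpha'}|^2\le\|G\|^2$ and $\int_\kk(c_0D_\ph k^2+2\lambda)^{-2}\lesssim m_\ph/\lambda$.

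\subsection{Variational formula}

Define $\omega_{\sigma\sigma'}(\rr)$, a function of the relative coordinate, by
\begin{equation}
(\cD_\lambda+v)\sqrt{p_\sigma p_{\sigma'}}\,\omega_{\sigma\sigma'}=v\sqrt{p_\sigma p_{\sigma'}}.\label{eq:pair}
\end{equation}
It is even in $\rr$ and symmetric in $\sigma,\sigma'$. The same operator maps $\sqrt{p_\sigma p_{\sigma'}}(1-\omega)$ to $2\lambda\sqrt{p_\sigma p_{\sigma'}}$. Positivity of its inverse thus gives $0\le\omega\le1$. We set
\[
s=v(1-\omega_{XX}),\qquad\tau_\lambda=\int s,\qquad q=s/\tau_\lambda .
\]
Then $q$ is an even probability density supported in $r\le R$, so
\begin{equation}
|\hat q_\kk|\le1,\qquad\hat q_\kk\ge1-k^2R^2/2.\label{eq:form}
\end{equation}

Equation~(\ref{eq:pair}) gives $\hat\omega_{XX}=\Pi\hat s$, where $\Pi$ is the $XX$ element of $\cD_\lambda^{-1}$ at zero total momentum. Put $A=D_\ph k^2+\Delta'+\lambda$ and $B=D_Xk^2+\Delta+\lambda$. On symmetric pair states, $\cD_\lambda$ is tridiagonal, with diagonal $(2B,A+B,2A)$ and off-diagonal entries $-\sqrt2\,\Omega$. Inverting it gives
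\begin{equation}
\Pi=\frac{1}{2B}+J,\qquad J=\frac{\Omega^2A}{2B(A+B)(AB-\Omega^2)}>0.
\end{equation}
Where $v>0$ we have $s/v+\omega_{XX}=1$. This is the Euler equation of a convex problem, and it shows that $q$ is the minimizer in
\begin{equation}
\frac{1}{\tau_\lambda}=\min_{\int q=1}\left[\int\frac{q^2}{v}+\int_\kk\Pi\,|\hat q_\kk|^2\right].\label{eq:var}
\end{equation}

Without $J$, the same reasoning gives $1/T_X(\Delta+\lambda)$ on the torus, again with a probability density as minimizer. The kernel of $1/(2B)$ is a periodized function $K_0$, whose image terms vanish uniformly for $r\le2R$ as $\cS\to\infty$. The torus value of $1/T_X$ therefore converges to the planar one, uniformly in $v$. Inserting each minimizer into the other problem and using Eq.~(\ref{eq:form}), we find
\begin{equation}
\int_\kk J\,\max(1-k^2R^2,0)\le\frac{1}{\tau_\lambda}-\frac{1}{T_X(\Delta+\lambda)}\le\int_\kk J.\label{eq:sandwich}
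\end{equation}

\subsection{The two logarithms}

Let $\varepsilon=D_\ph k^2$ and $\rho=m_\ph/m_X$, so that $\int_\kk\to(m_\ph/2\pi)\int d\varepsilon$. We have
\[
AB-\Omega^2=(\Delta+\Delta')\left(\frac{m_\ph}{m_{LP}}\varepsilon+\lambda\right)+(\varepsilon+\lambda)(\rho\varepsilon+\lambda)\ge\Delta\varepsilon .
\]
For $\lambda\le\Delta$ it follows that
\begin{equation}
J=\begin{cases}
\dfrac{X_{LP}^4}{2(\varepsilon m_\ph/m_{LP}+\lambda)}\left[1+O\!\left(\dfrac{\varepsilon+\lambda}{\Delta}\right)\right],&\varepsilon\le\Delta,\\[3mm]
\dfrac{\Omega^2}{2\Delta^2\varepsilon}\left[1+O\!\left(\dfrac{\Delta}{\varepsilon}+\dfrac{\rho\varepsilon+\lambda}{\Delta}\right)\right],&\Delta\le\varepsilon\le\Delta/\rho,\\[3mm]
O\!\left(\Delta^2/(\rho^2\varepsilon^3)\right),&\varepsilon\ge\Delta/\rho.
\end{cases}
\end{equation}
The third region contributes $O(m_\ph)$. So does the term $Jk^2R^2$ in the first two regions, since $k^2R^2\le2r_0\rho\varepsilon/\Delta$. Both outer members of Eq.~(\ref{eq:sandwich}) thus equal
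\[
\frac{X_{LP}^4m_{LP}}{4\pi}\ln\frac{\Delta}{\lambda}+\frac{m_\ph\Omega^2}{4\pi\Delta^2}\left[1+O\!\left(\frac{\lambda}{\Delta}\right)\right]\ln\frac1\rho+O(m_\ph).
\]
Here $m_\ph\Omega^2/\Delta^2=X_{LP}^2m_{LP}[1+O(\rho)]$, and $\rho\ln(1/\rho)$ is bounded. Equation~(\ref{eq:mono}) gives $T_X(\Delta+\lambda)=T_X(\Delta)[1+O(\lambda/\Delta)]$. This proves Eq.~(\ref{eq:two}).

\subsection{Short-range limit}

In the planar variational formula for $1/T_X$, the kernel is
\[
\frac{m_X}{2\pi}K_0(\varkappa r)=\frac{m_X}{2\pi}\left[\ln\frac{2e^{-\gamma}}{\varkappa r}+O(\varkappa^2r^2|\ln\varkappa r|)\right].
\]
Let $\varphi$ solve $\nabla^2\varphi=m_Xv\varphi$, with $\varphi=\ln(r/a_s)$ for $r>R$. The probability density $q_0=m_Xv\varphi/2\pi$ satisfies $\varphi=q_0*\ln r-\ln a_s$. It is therefore the minimizer for the logarithmic kernel. Hence, for $\varkappa R\ll1$,
\begin{equation}
\frac{1}{T_X}=\frac{m_X}{4\pi}\left[\ln\frac{2}{e^{2\gamma}m_Xa_s^2\Delta}+O(\varkappa^2R^2|\ln\varkappa R|)\right].\label{eq:short}
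\end{equation}

\section{Upper bound on the pressure}\label{app:upper}

Take $q$ from Appendix~\ref{app:two} with $\lambda=\mu$. With $\beta_0$ from Eq.~(\ref{eq:beta0}), define $K$, $\theta$ and $\beta$ by
\begin{equation}
c_0D_\ph K^2=\frac{15\mu}{X_{LP}^2},\qquad\theta=\frac{K^2R^2}{2},\qquad\beta=\frac{\beta_0}{1-2\theta}.
\end{equation}
Then $\theta=O(\mu/\Delta)$ and $\beta=\mu X_{LP}^{-2}[1+O(\mu/\Delta)]$. For small $\epsilon_0$ we have $\theta\le1/3$, $\beta\le2\mu/X_{LP}^2$ and $D_\ph K^2\le\Delta$.

We call the modes with $k\le K$ slow and the others fast. By Eq.~(\ref{eq:gap}), $h\ge3\mu+6\beta$ on the fast modes. The number $M$ of slow momenta satisfies $M\lesssim m_\ph\mu\cS$.

\subsection{The local phase}

Split the exciton field into slow and fast parts, $\psi=\Phi+\chi$. To give $\Phi$ a phase, we borrow the construction of heterodyne detection \cite{Heterodyne}. It plays the role of the usual $c$-number substitution \cite{LSY2005}. For each slow momentum introduce an auxiliary boson $b_\kk$, and set
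\[
\eta(\rr)=\cS^{-1/2}\sum_{k\le K}b_\kk^\dagger e^{i\kk\cdot\rr},\qquad Z=\Phi+\eta,\qquad\zeta=\chi-\eta .
\]
Thus $\psi=Z+\zeta$, and the fields $Z$, $\eta$, $\chi$ commute with one another. Also $[Z(\rr),Z^\dagger(\rr')]=0$, so all the $Z(\rr)$ can be diagonalized together. Define the unitary operator
\[
U(\rr)=Z^\dagger(\rr)/Z(\rr),
\]
with $U=1$ where $Z=0$. It satisfies $UZ=Z^\dagger$ and commutes with all fast-mode operators.

Let $\Psi$ be any normalized state of finite energy and definite particle number, tensored with the auxiliary vacuum. Let $N_<$ and $N_>$ be its mean numbers of slow and fast excitons. A subscript $q$ denotes convolution with $q$. Expanding
\[
\frac12\iint v(\rr-\rr')\left\|\left[\psi(\rr)\psi(\rr')-\beta\,\frac{q}{v}(\rr-\rr')\,U^\dagger(\rr)\right]\Psi\right\|^2\ge0
\]
gives
\begin{equation}
\langle\mathscr V\rangle\ge\beta\operatorname{Re}\int\langle U\psi\psi_q\rangle-\frac{\beta^2\cS}{2}\int\frac{q^2}{v}.\label{eq:square}
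\end{equation}
Using $UZ=Z^\dagger$, we have the identity
\begin{equation}
U\psi\psi_q=Z^\dagger\psi_q+Z^\dagger\zeta+U(Z_q-Z)\zeta-U(\eta\chi_q+\eta_q\chi)+U\eta\eta_q+U\chi\chi_q .
\end{equation}
The auxiliary modes are empty, and slow and fast plane waves are orthogonal. Together with Eq.~(\ref{eq:form}) and the Cauchy-Schwarz inequality, this gives
\begin{align*}
\int\langle Z^\dagger\psi_q\rangle&=\sum_{k\le K}\hat q_\kk\langle a_\kk^\dagger a_\kk\rangle\ge(1-\theta)N_<,\\
\int\langle Z^\dagger\zeta\rangle&=-M,\\
\int|\langle U(Z_q-Z)\zeta\rangle|&\le\int\|(Z_q-Z)\Psi\|\,\|\zeta\Psi\|\le\theta\sqrt{(N_<+M)(N_>+M)},\\
\int|\langle U(\eta\chi_q+\eta_q\chi)\rangle|&\le\int\left(\|\eta\chi_q\Psi\|+\|\eta_q\chi\Psi\|\right)\le2\sqrt{MN_>},\\
\int|\langle U\eta\eta_q\rangle|&\le\int\|\eta\eta_q\Psi\|\le\sqrt2\,M.
\end{align*}
The third line uses that $Z_q-Z$ is normal and commutes with $U$. Since $\theta\le1/3$, these estimates add up to
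\begin{equation}
\operatorname{Re}\int\langle U\psi\psi_q\rangle\ge\operatorname{Re}\int\langle U\chi\chi_q\rangle+(1-2\theta)N_<-2N_>-4M.\label{eq:phase}
\end{equation}

Insert Eqs.~(\ref{eq:square}) and (\ref{eq:phase}) into $\langle\mathscr H-\mu\mathscr N\rangle$. The slow modes acquire the one-particle matrix $h_\kk-\mu+\operatorname{diag}(\beta_0,0)$. This matrix is nonnegative, because $(\Delta-\mu+\beta_0)(\Delta'-\mu)=\Omega^2$, so we may drop it.

For the fast modes we work in the joint spectral representation of the $Z(\rr)$. There $U(\rr)$ is an ordinary function of modulus one. It remains to bound, uniformly in this function, the fast-mode operator
\begin{equation}
\mathscr Q=\sum_\alpha(e_\alpha+\beta)d_\alpha^\dagger d_\alpha+\frac12\sum_{\alpha\alpha'}\left(G_{\alpha\alpha'}d_\alpha d_{\alpha'}+\text{H.c.}\right).
\end{equation}
Here $d_\alpha$ annihilates a fast eigenstate of $h$ with energy $E_\alpha$, and
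\[
e_\alpha=E_\alpha-\mu-3\beta\ge(E_\alpha+\mu)/2\ge\beta .
\]
The $G_{\alpha\alpha'}$ are the fast components of the symmetric $XX$-channel kernel
\[
G(\rr,\rr')=\tfrac12\beta\,q(\rr-\rr')\left[U(\rr)+U(\rr')\right].
\]
It obeys $|G|\le\beta q$ pointwise, and therefore $\|G\|\le\beta$.

\subsection{The quadratic problem}

Let $\mathsf e=\operatorname{diag}(e_\alpha)$ and $\Gamma_{\alpha\alpha'}=G_{\alpha\alpha'}/(e_\alpha+e_{\alpha'})$. Equivalently, $\Gamma=\int_0^\infty e^{-t\mathsf e}Ge^{-t\mathsf e}dt$. Since $\|\mathsf e^{1/2}e^{-t\mathsf e}\|\le(2et)^{-1/2}$ and $\|e^{-t\mathsf e}\|\le e^{-\beta t}$,
\[
\|\mathsf e^{1/2}\Gamma\|^2\le\beta^2\left[\int_0^\infty\frac{e^{-\beta t}}{\sqrt{2et}}\,dt\right]^2=\frac{\pi\beta}{2e}<\beta .
\]
Put $\tilde d_\alpha=d_\alpha+\sum_{\alpha'}\Gamma^*_{\alpha\alpha'}d_{\alpha'}^\dagger$ and normal order the nonnegative operator $\sum_\alpha e_\alpha\tilde d_\alpha^\dagger\tilde d_\alpha$. One obtains $\sum_\alpha e_\alpha d_\alpha^\dagger d_\alpha$, the pair terms of $\mathscr Q$, a one-particle term with matrix $\Gamma^\dagger\mathsf e\Gamma\le\beta$, and the constant $\operatorname{tr}\Gamma^\dagger\mathsf e\Gamma$. Therefore
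\begin{equation}
\mathscr Q\ge-\operatorname{tr}\Gamma^\dagger\mathsf e\Gamma=-\frac12\sum_{\alpha\alpha'}\frac{|G_{\alpha\alpha'}|^2}{e_\alpha+e_{\alpha'}}.
\end{equation}

On fast pairs, $e_\alpha+e_{\alpha'}=\cD_\mu-4\mu-6\beta\ge\cD_\mu/2$. Its inverse is thus at most $\cD_\mu^{-1}+(8\mu+12\beta)\cD_\mu^{-2}$. We extend the sum to all pairs and apply Eq.~(\ref{eq:key}):
\[
\mathscr Q\ge-\tfrac12\left[1+O(\mu/\Delta)\right]\langle G|\cD_\mu^{-1}|G\rangle-O(m_\ph\mu^2\cS).
\]
Because $\cD_\mu^{-1}$ has a nonnegative kernel and $|G|\le\beta q$, the worst case is a constant phase:
\[
\langle G|\cD_\mu^{-1}|G\rangle\le\beta^2\cS\int_\kk\Pi\,\hat q_\kk^2 .
\]
Finally, $4\beta M=O(m_\ph\mu^2\cS)$. Collecting terms,
\begin{equation}
\frac{\langle\mathscr H-\mu\mathscr N\rangle}{\cS}\ge-\frac{\beta^2}{2}\left[1+O\!\left(\frac\mu\Delta\right)\right]\left[\int\frac{q^2}{v}+\int_\kk\Pi\,\hat q_\kk^2\right]-O(m_\ph\mu^2).
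\end{equation}
The last bracket is $1/\tau_\mu$ by Eq.~(\ref{eq:var}). This proves Eq.~(\ref{eq:upper}).

\section{Lower bound on the pressure}\label{app:lower}

Here $\lambda=L\mu$, with a large constant $L$ fixed below, and $\tau=\tau_\lambda$. Write $\xi=(\rr,\sigma)$ and $\int d\xi=\sum_\sigma p_\sigma\int d\rr$. A one-particle wave function $\sqrt{p_\sigma}F(\xi)$ has energy
\begin{equation}
\int d\xi\,D_\sigma|\nabla F|^2+\kappa\int d\rr\,|F(\rr,X)-F(\rr,\ph)|^2,\qquad\kappa=\Delta p_X=\Delta'p_\ph.\label{eq:dirichlet}
\end{equation}
We call the two parts the gradient and conversion energies.

\subsection{Estimates on the pair function}

Set $(\omega_1,\omega_2,\omega_3)=(\omega_{XX},\omega_{X\ph},\omega_{\ph\,\ph})$, $w_1=\omega_1-\omega_2$ and $w_2=\omega_2-\omega_3$. With $(D_1,D_2,D_3)=(2D_X,D_X+D_\ph,2D_\ph)$, Eq.~(\ref{eq:pair}) reads
\begin{equation}
\begin{aligned}
-D_1\nabla^2\omega_1+2\Delta w_1&=s-2\lambda\omega_1,\\
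-D_2\nabla^2\omega_2-\Delta'w_1+\Delta w_2&=-2\lambda\omega_2,\\
-D_3\nabla^2\omega_3-2\Delta'w_2&=-2\lambda\omega_3 .
\end{aligned}\label{eq:three}
\end{equation}
Integrating with weights $p_X^2$, $2p_Xp_\ph$, $p_\ph^2$ gives $2\lambda\sum p_\sigma p_{\sigma'}\int\omega_{\sigma\sigma'}=p_X^2\tau$. Also $\sqrt{p_\sigma p_{\sigma'}}\,\omega=p_X\cD_\lambda^{-1}s$. The kernel $s$ has norm at most $\tau$, and $\langle s|\cD_\lambda^{-1}|s\rangle=\cS\int s\omega_1\le\cS\tau$. These facts and Eq.~(\ref{eq:key}) give
\begin{equation}
\|\omega_i\|_1\lesssim\frac\tau\lambda,\qquad\|\omega_i\|_2^2\lesssim\frac\tau\Delta+\frac{m_\ph\tau^2}{\lambda}.\label{eq:norms}
\end{equation}

In particular, each right side of Eq.~(\ref{eq:three}) has $L^1$ norm $O(\tau)$. Divide line $i$ by $D_i$ and subtract consecutive lines. The operator $(-\nabla^2+c)^{-1}$ has norm $1/c$ on $L^1$, and $D_1\le D_2\le D_3$. With $W_i=\|w_i\|_1$, we obtain
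\[
\left(\frac{2\Delta}{D_1}+\frac{\Delta'}{D_2}\right)W_1\le\frac{\Delta}{D_2}W_2+\frac{O(\tau)}{D_1},\qquad
\left(\frac{\Delta}{D_2}+\frac{2\Delta'}{D_3}\right)W_2\le\frac{\Delta'}{D_2}W_1+\frac{O(\tau)}{D_2}.
\]
Their sum bounds $W_1$, and the second inequality then bounds $W_2$. Returning to Eq.~(\ref{eq:three}),
\begin{equation}
W\equiv\max(W_1,W_2)\lesssim\tau/\Delta,\qquad D_i\|\nabla^2\omega_i\|_1\lesssim\tau.\label{eq:W}
\end{equation}

Put $f=1-\omega$. Multiplying Eq.~(\ref{eq:three}) by $\omega_i$ and integrating with the same weights gives
\begin{equation}
\mathcal E\equiv\sum_{\sigma\sigma'}p_\sigma p_{\sigma'}(D_\sigma+D_{\sigma'})\int|\nabla f_{\sigma\sigma'}|^2+2\kappa\int\left(p_Xw_1^2+p_\ph w_2^2\right)+p_X^2\int vf_{XX}^2\le p_X^2\tau.\label{eq:E2}
\end{equation}

\subsection{The trial state}

We take the Fock state with $N$-particle components
\[
\sqrt{z^N/N!}\;\prod_i\sqrt{p_{\sigma_i}}\;\prod_{i<j}f(\xi_i,\xi_j).
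\]
After normalization, its square is the Gibbs distribution of a classical gas at activity $z$. We denote its average by $\langle\cdot\rangle_z$. As $f\le1$, its $j$-point densities are at most $z^j$. Define
\[
I_\xi=\prod_jf(\xi,\xi_j),\qquad u_\xi=1-f(\xi,\cdot)^2,\qquad Y(\xi,\xi')=\langle I_\xi^2I_{\xi'}^2\rangle_z .
\]
Write $\|u\|_p=\sup_\xi\|u_\xi\|_p$. Since $0\le u\le2\omega$, these norms obey Eq.~(\ref{eq:norms}).

Let $n_0=\mu/(p_X^2\tau)$, and fix $L$ so large that $2n_0\|u\|_1\le1/2$. The density of the state is $z\sum_\sigma p_\sigma\langle I_\xi^2\rangle_z$. For $z\le2n_0$ we have $\langle I_\xi^2\rangle_z\ge1-z\|u\|_1\ge1/2$. By continuity we can therefore choose $z\le2n_0$ so that the density equals $n_0$.

We need $Y$ to be nearly constant, with an error governed by $z\|u\|_2^2$ rather than by the much larger $z\|u\|_1$. For hard spheres, such cancellations were obtained from a diagram expansion in Ref.~\cite{Basti2022}. We use instead a contraction in the activity, in the spirit of Ref.~\cite{Michelen2020}.

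For an inhomogeneous activity $0\le z_1(\xi)\le z$, let $\Xi[z_1]$ be the classical partition function, and put
\[
y_{z_1}(\xi)=\frac{\Xi[z_1(1-u_\xi)]}{\Xi[z_1]}=\frac{\delta\ln\Xi[z_1]}{\delta z_1(\xi)}\in(0,1].
\]
Differentiating $\ln\Xi[z_1(1-tu_\xi)]$ with respect to $t$ gives
\begin{equation}
-\ln y_{z_1}(\xi)=\int_0^1dt\int d\xi'\,z_1(\xi')\,u_\xi(\xi')\,y_{z_1(1-tu_\xi)}(\xi').\label{eq:rec}
\end{equation}
Let $\mathcal M$ be the supremum of $|y_{z_1}(\xi)-y_{z_2}(\xi)|$ over $\xi$ and over all such activities with $\|z_1-z_2\|_2\le z\|u\|_2$. Multiplication by $1-tu_\xi$ preserves this class of pairs. Since $|y-y'|\le|\ln y-\ln y'|$ on $(0,1]$, Eq.~(\ref{eq:rec}) yields
\[
\mathcal M\le z\|u\|_2^2+z\|u\|_1\mathcal M,\qquad\text{so}\qquad\mathcal M\le2z\|u\|_2^2 .
\]
Now $Y(\xi,\xi')=y_z(\xi)\,y_{z(1-u_\xi)}(\xi')$, which differs from $y_z(\xi)y_z(\xi')$ by at most $\mathcal M$. The function $y_z(\xi)=\langle I_\xi^2\rangle_z$ does not depend on position. Its values for the two species differ by at most $2zW$, by the bound on the one-point density. Equations~(\ref{eq:norms}) and (\ref{eq:W}) then give, uniformly in $\xi$ and $\xi'$,
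\begin{equation}
z^2Y(\xi,\xi')=n_0^2\left[1+O(\mu/\Delta+m_\ph\tau)\right].\label{eq:Y}
\end{equation}

\subsection{The energy}

The potential energy is $\frac12z^2p_X^2\iint d\rr\,d\rr'\,vf_{XX}^2\,Y$.

By Eq.~(\ref{eq:dirichlet}), the gradient energy is $z\int d\xi\,D_\sigma\langle|\nabla I_\xi|^2\rangle_z$. Following Jackson and Feenberg \cite{Jastrow1955}, we integrate by parts to replace $|\nabla I|^2$ by $\frac12(|\nabla I|^2-I\nabla^2I)$. Terms with derivatives on two different factors $f$ cancel in this combination. What remains is exactly
\[
\frac{z^2}{2}\iint d\xi\,d\xi'\,D_\sigma\left(|\nabla f|^2-f\nabla^2f\right)Y(\xi,\xi').
\]

The conversion energy is $z\kappa\int d\rr\,\langle(I_{\rr,X}-I_{\rr,\ph})^2\rangle_z$. Put $f_j=f((\rr,X),\xi_j)$ and $\nu_j=f_j-f((\rr,\ph),\xi_j)$. Telescoping the two products gives $I_{\rr,X}-I_{\rr,\ph}=\sum_j\nu_jR_j$, where $0\le R_j\le1$ and $|R_j-\prod_{l\ne j}f_l|\le\sum_{l\ne j}|\nu_l|$. As $|\nu_j|\le1$,
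\[
(I_{\rr,X}-I_{\rr,\ph})^2\le\sum_j\nu_j^2\prod_{l\ne j}f_l^2+3\sum_{j\ne l}|\nu_j||\nu_l| .
\]
The conversion energy is therefore at most
\[
z^2\kappa\int d\rr\int d\xi'\,\nu(\xi')^2\,Y((\rr,X),\xi')+3z^3\kappa W^2\cS .
\]

If $z^2Y$ is replaced by $n_0^2$, the three terms containing $Y$ add up to $\frac12n_0^2\mathcal E\cS$. By Eqs.~(\ref{eq:W}) and (\ref{eq:E2}), the functions multiplying $z^2Y$ have absolute integrals $O(\tau\cS)$. Equation~(\ref{eq:Y}) thus controls the replacement. The remaining term satisfies $z^3\kappa W^2\lesssim n_0^2\tau\mu/\Delta$. Hence
\begin{equation}
\langle\mathscr H\rangle/\cS\le\tfrac12p_X^2\tau n_0^2\left[1+O(\mu/\Delta+m_\ph\tau)\right].
\end{equation}
The variational principle gives $P\ge\mu n_0-\langle\mathscr H\rangle/\cS$, which is Eq.~(\ref{eq:lower}).

\section{Multiple quantum wells}\label{app:wells}

Let each of $N_w$ identical wells couple to the photon with strength $\Omega/\sqrt{N_w}$, and let $v$ act within each well. Constants may now depend on $N_w$. Each exciton species has weight $X_{LP}^2/N_w$. The dark states have energy $D_Xk^2+\Delta$, so Eqs.~(\ref{eq:gap}) and (\ref{eq:key}) still hold, as does positivity of the kernels.

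The pair function for excitons in wells $i$ and $j$ obeys
\[
(-2D_X\nabla^2+2\lambda)\,\omega_{ij}+2\Delta(\omega_{ij}-\omega_2)=s\,\delta_{ij},\qquad s=v(1-\omega_{ii}).
\]
Its average $\omega_1=N_w^{-2}\sum_{ij}\omega_{ij}$, together with $\omega_2$ and $\omega_3$, solves Eq.~(\ref{eq:three}) with source $s/N_w$. The remainder is
\[
\hat\omega_{ij}-\hat\omega_1=(\delta_{ij}-1/N_w)\,\hat s/(2B),
\]
and $\|\omega_{ij}-\omega_1\|_1\le\tau/(2\Delta)$. Equations~(\ref{eq:norms}) and (\ref{eq:W}) therefore extend to all components, and Eq.~(\ref{eq:var}) holds with $\Pi=1/(2B)+J/N_w$.

In Appendix~\ref{app:upper} we introduce one phase operator for each well. The kernel $G$ becomes a direct sum over wells and still satisfies $\|G\|\le\beta$. The slow-mode matrix stays nonnegative, and the leading term becomes $N_w\beta^2/(2\tau_\mu)$.

In Appendix~\ref{app:lower} the conversion energy is averaged over the wells, and $p_X^2\tau$ is replaced by $X_{LP}^4\tau/N_w$. The two bounds match as before. Equation~(\ref{eq:main}) thus holds with
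\begin{equation}
\frac{1}{g(\mu)}=\frac{N_w}{X_{LP}^4T_X}+\frac{m_{LP}}{4\pi}\left[\ln\frac{\Delta}{\mu}+\frac{1}{X_{LP}^2}\ln\frac{m_X}{m_\ph}\right].
\end{equation}

\end{widetext}

\begin{thebibliography}{99}
\bibitem{Deng2010} H. Deng, H. Haug, and Y. Yamamoto, Rev. Mod. Phys. \textbf{82}, 1489 (2010).
\bibitem{Carusotto2013} I. Carusotto and C. Ciuti, Rev. Mod. Phys. \textbf{85}, 299 (2013).
\bibitem{Estrecho2019} E. Estrecho \textit{et al.}, Phys. Rev. B \textbf{100}, 035306 (2019).
\bibitem{Ciuti1998} C. Ciuti \textit{et al.}, Phys. Rev. B \textbf{58}, 7926 (1998); F. Tassone and Y. Yamamoto, Phys. Rev. B \textbf{59}, 10830 (1999).
\bibitem{Hu2020} H. Hu, H. Deng, and X.-J. Liu, arXiv:2004.05559.
\bibitem{Bleu2020} O. Bleu, G. Li, J. Levinsen, and M. M. Parish, Phys. Rev. Research \textbf{2}, 043185 (2020).
\bibitem{Li2021} G. Li, M. M. Parish, and J. Levinsen, arXiv:2109.11992.
\bibitem{Christensen2022} E. R. Christensen \textit{et al.}, arXiv:2212.02597.
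\bibitem{ManyBody} H. Hu, H. Deng, and X.-J. Liu, arXiv:2004.05558; A. M. Grudinina \textit{et al.}, arXiv:2106.07733; M. Caldara \textit{et al.}, arXiv:2507.19324.
\bibitem{Schick1971} M. Schick, Phys. Rev. A \textbf{3}, 1067 (1971).
\bibitem{Lieb2001} E. H. Lieb and J. Yngvason, J. Stat. Phys. \textbf{103}, 509 (2001).
\bibitem{Fournais2022} S. Fournais, T. Girardot, L. Junge, L. Morin, and M. Olivieri, arXiv:2206.11100.
\bibitem{Hammer2004} H.-W. Hammer and D. T. Son, Phys. Rev. Lett. \textbf{93}, 250408 (2004).
\bibitem{Lee2002} M. D. Lee, S. A. Morgan, M. J. Davis, and K. Burnett, Phys. Rev. A \textbf{65}, 043617 (2002); S. A. Morgan, M. D. Lee, and K. Burnett, Phys. Rev. A \textbf{65}, 022706 (2002).
\bibitem{Brietzke2020} B. Brietzke, S. Fournais, and J. P. Solovej, Commun. Math. Phys. \textbf{376}, 323 (2020).
\bibitem{Jastrow1955} R. Jastrow, Phys. Rev. \textbf{98}, 1479 (1955); H. W. Jackson and E. Feenberg, Ann. Phys. (N.Y.) \textbf{15}, 266 (1961).
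\bibitem{Heterodyne} E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. \textbf{44}, 725 (1965); J. H. Shapiro and S. S. Wagner, IEEE J. Quantum Electron. \textbf{20}, 803 (1984).
\bibitem{LSY2005} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. \textbf{94}, 080401 (2005).
\bibitem{Basti2022} G. Basti, S. Cenatiempo, A. Giuliani, A. Olgiati, G. Pasqualetti, and B. Schlein, arXiv:2212.04431.
\bibitem{Michelen2020} M. Michelen and W. Perkins, arXiv:2008.00972.
\end{thebibliography}
\end{document}
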